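\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\bar{\mathbb{F}}_p}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\sheaf}[1]{\mathcal{#1}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\swan}{Sw}

\begin{document}

\title{The sliding-sum bound from two triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Fouvry, Kowalski and Michel
  on sums of trace functions modulo $p$ over intervals slightly longer
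  than $\sqrt{p}$. A sum with a triangular weight is an average of
  complete sums, and an interval is nearly the difference of two
  triangles. With more triangles, one recovers the known logarithmic
  form of the bound, and extends it to generalized arithmetic
  progressions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a complex-valued function on $\Zz/m\Zz$, viewed also
as a periodic function on $\Zz$. The \emph{completion method} controls
the sum of $\varphi$ over an interval $I$, that is, a set of at most
$m$ consecutive integers, by the complete sums
$$
\hat{\varphi}(t)=\frac{1}{\sqrt{m}}\sum_{n\in\Zz/m\Zz}\varphi(n)
e\Bigl(\frac{nt}{m}\Bigr),\qquad e(z)=e^{2i\pi z}.
$$
Its usual outcome is the P\'olya--Vinogradov bound
$O(\|\hat{\varphi}\|_{\infty}\sqrt{m}\log 3m)$, which says nothing
when $|I|$ lies between $\sqrt{m}$ and $\sqrt{m}\log m$.

Fouvry, Kowalski and Michel~\cite[Th.~1.1]{FKM} found cancellation in
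this range for isotypic Fourier trace functions modulo a prime $p$.
This class (see Section~\ref{sec-trace}) includes normalized
Kloosterman sums, and the functions $\chi(f(n))e(g(n)/p)$ attached to
a multiplicative character $\chi$ and non-degenerate rational
functions $f$, $g$. For conductor at most $c$ and $|I|>\sqrt{p}$,
their \emph{sliding-sum bound} reads
\begin{equation}\label{eq-fkm}
  \sum_{n\in I}\varphi(n)\ll
  c^4|I|\Bigl(\frac{\sqrt{p}}{|I|}\Bigr)^{1/3},
\end{equation}
with an absolute implied constant. The purpose of this note is to give
a simpler proof. It yields the following statement, which
contains~\eqref{eq-fkm}.

\begin{theorem}[Short sums of trace functions]\label{th-main}
  Let $\varphi$ be a Fourier trace function modulo a prime $p$,
  isotypic or not, of conductor at most $c$. Every interval $I$ with
  $|I|>\sqrt{p}$ satisfies
$$
\Bigl|\sum_{n\in I}\varphi(n)\Bigr|\leq
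3c^2|I|\Bigl(\frac{\sqrt{p}}{|I|}\Bigr)^{1/2}.
$$
\end{theorem}

The argument is in Section~\ref{sec-method}. Its only arithmetic input
is the standard bound for $\varphi$ and $\hat{\varphi}$, which is
derived from Deligne's theorem in Section~\ref{sec-trace}.

We know of two earlier proofs of~\eqref{eq-fkm}. The original one
bounds from above and from below the second moment of the sums over
the translates of $I$. It needs the correlations of $\varphi$ with its
own translates, and hence a result on translation-invariant sheaves.
The second, by Fouvry, Kowalski, Michel, Raju, Rivat and
Soundararajan~\cite[Th.~1.1]{FKMRRS} (see also~\cite[\S 6]{FKMS}), is
the closest to ours, and gives the stronger estimate
\begin{equation}\label{eq-six}
  \Bigl|\sum_{n\in I}\varphi(n)\Bigr|\leq
  \max(\|\varphi\|_{\infty},\|\hat{\varphi}\|_{\infty})\sqrt{m}\,
  \log\Bigl(\frac{4e^8|I|}{\sqrt{m}}\Bigr)\qquad (|I|>\sqrt{m}).
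\end{equation}
There, an average over shifts turns $I$ into a trapezoid. Its Fourier
coefficients are bounded by estimating two geometric series, and these
bounds are summed over three separate ranges of frequencies.

We observe that a trapezoid is the difference of two triangles. The
Fourier coefficients of a centered triangle are non-negative and add
up to its height, so there is no sum over frequencies left to
estimate. Shifts, second moments and case distinctions are not needed
either. Nor does the simplification cost more than a constant: in
Section~\ref{sec-log}, a few further lines give a bound of the
shape~\eqref{eq-six}, which we then extend to generalized arithmetic
progressions.

\begin{remark}
  The ingredients are classical. The positivity is Fej\'er's, and
  subtracting two triangles is how the de la Vall\'ee Poussin kernel
  is built (see~\cite[Ch.~I]{Katznelson}). For Dirichlet characters,
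  Lemma~\ref{lm-triangle} below is essentially the smoothed
  P\'olya--Vinogradov inequality of Levin, Pomerance and
  Soundararajan~\cite{LPS}. The dyadic argument of
  Section~\ref{sec-log} is close in spirit to the elementary proof of
  the P\'olya--Vinogradov inequality by Dobrowolski and
  Williams~\cite{DW} (see also~\cite{FS}), and leads to the same main
  term $\sqrt{m}(\log m)/(2\log 2)$ for long character sums.
\end{remark}

\section{The two-triangle method}\label{sec-method}

Let $m\geq 1$ and $\varphi:\Zz/m\Zz\to\Cc$ be arbitrary. We write
$y_+=\max(y,0)$ and
$$
S(\varphi;I)=\sum_{n\in I}\varphi(n),\qquad
M=\sqrt{m}\,\|\hat{\varphi}\|_{\infty}.
$$

\begin{theorem}[Two-triangle bound]\label{th-basic}
  For every interval $I$ and every real number $\lambda\geq 1$, we
  have
$$
|S(\varphi;I)|\leq (2\lambda-1)M+\frac{|I|}{2\lambda}\|\varphi\|_{\infty}.
$$
\end{theorem}

By the \emph{triangle} of height $h\geq 0$ and base $[a-L,a+L]$ we
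mean the function $\tau(x)=h(1-|x-a|/L)_+$ on $\Rr$. Here $a$ and
$L>0$ are real numbers. The proof rests on one property of these
weights.

\begin{lemma}\label{lm-triangle}
  If $\tau$ is a triangle of height $h$ whose base has length at most
  $m$, then
$$
\Bigl|\sum_{n\in\Zz}\tau(n)\varphi(n)\Bigr|\leq hM.
$$
\end{lemma}

\begin{proof}
  The function $(L-|x|)_+$ is the convolution of the characteristic
  functions of $[0,L]$ and $[-L,0]$. For $|x|\leq m/2$, we therefore
  have the absolutely convergent Fourier series
$$
\Bigl(1-\frac{|x|}{L}\Bigr)_+=\sum_{t\in\Zz}\gamma_t\,
e\Bigl(\frac{tx}{m}\Bigr),\qquad
\gamma_t=\frac{1}{mL}\Bigl|\int_0^L e\Bigl(\frac{ty}{m}\Bigr)dy\Bigr|^2\geq 0,
$$
and $x=0$ gives $\sum_t\gamma_t=1$. Put $x=n-a$, multiply by
$h\varphi(n)$, and sum over the $m$ integers $n\in(a-m/2,a+m/2]$. We
get
$$
\Bigl|\sum_{n\in\Zz}\tau(n)\varphi(n)\Bigr|
=h\sqrt{m}\,\Bigl|\sum_{t\in\Zz}\gamma_t\,
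e\Bigl(-\frac{ta}{m}\Bigr)\hat{\varphi}(t)\Bigr|\leq hM,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-basic}]
  Let $J$ be the union of the segments $[n-\frac12,n+\frac12]$ for
  $n\in I$, and let $u$ be the triangle of height $1$ and base $J$.
  The trapezoid
$$
w_{\lambda}=\min(1,\lambda u)=\lambda u-(\lambda u-1)_+
$$
is the difference of two triangles of heights $\lambda$ and
$\lambda-1$, with bases in $J$. By the lemma,
$$
\Bigl|\sum_{n\in I}w_{\lambda}(n)\varphi(n)\Bigr|\leq (2\lambda-1)M.
$$
On $J$, the function $1-w_{\lambda}=(1-\lambda u)_+$ is non-negative
and convex, so its value at $n\in I$ is at most its integral over
$[n-\frac12,n+\frac12]$. The region under its graph consists of two
right triangles of height $1$ and width $|I|/(2\lambda)$. Thus
\begin{equation}\label{eq-error}
  \sum_{n\in I}(1-w_{\lambda}(n))\leq\int_J(1-w_{\lambda}(x))\,dx
  =\frac{|I|}{2\lambda},
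\end{equation}
and the theorem follows on writing
$\varphi=w_{\lambda}\varphi+(1-w_{\lambda})\varphi$.
\end{proof}

\section{Trace functions}\label{sec-trace}

We use the conventions of~\cite[\S 5]{FKM}. Fix a prime $\ell\neq p$
and identify $\bar{\Qq}_{\ell}$ with $\Cc$. A \emph{sheaf} will mean a
middle-extension $\ell$-adic sheaf on $\Aa^1_{\Fp}$ which is pointwise
pure of weight $0$ where it is lisse. The \emph{trace function}
$t_{\sheaf{F}}$ of a sheaf $\sheaf{F}$ sends $x\in\Fp$ to the trace of
Frobenius on the stalk $\sheaf{F}_x$. The \emph{conductor} is
$$
\cond(\sheaf{F})=r+\nu+s,
$$
where $r$ is the rank, $\nu$ is the number of singularities in
$\mathbb{P}^1(\Fpb)$, and $s$ is the sum of the Swan conductors. One
calls $t_{\sheaf{F}}$ a \emph{Fourier trace function} if no geometric
irreducible component of $\sheaf{F}$ is the Artin--Schreier sheaf
$\sheaf{L}_{\psi}$ of an additive character $\psi$, the trivial
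character included. It is \emph{isotypic} if these components are all
isomorphic.

We quote three standard facts about a sheaf $\sheaf{G}$ of rank $r$.

\begin{enumerate}
\item[(a)] The stalks of $\sheaf{G}$ have dimension at most $r$, and
  their Frobenius eigenvalues have modulus at most
  $1$~\cite[1.8.1]{Deligne}.
\item[(b)] Suppose that $\sheaf{G}$ has no geometrically trivial
  component. Then $H^i_c(\Aa^1_{\Fpb},\sheaf{G})$ vanishes for
  $i\neq 1$, and the trace formula and the Riemann
  Hypothesis~\cite[3.3.1, 3.3.10]{Deligne} give
$$
\Bigl|\sum_{x\in\Fp}t_{\sheaf{G}}(x)\Bigr|\leq
\sqrt{p}\,\dim H^1_c(\Aa^1_{\Fpb},\sheaf{G}).
$$
\item[(c)] Under the same assumption, the Euler--Poincar\'e
  formula~\cite[\S 2.3, \S 8.5]{Katz} reads
$$
\dim H^1_c(\Aa^1_{\Fpb},\sheaf{G})=\swan_{\infty}(\sheaf{G})-r+
\sum_{x\in\Fpb}\bigl(r-\dim\sheaf{G}_x+\swan_x(\sheaf{G})\bigr).
$$
\end{enumerate}

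Their consequence for complete sums is well known, and is what the
ordinary P\'olya--Vinogradov bound for trace functions already
requires.

\begin{proposition}\label{pr-complete}
  A Fourier trace function $\varphi=t_{\sheaf{F}}$ of conductor at
  most $c$ satisfies $\|\varphi\|_{\infty}\leq c$ and
  $\|\hat{\varphi}\|_{\infty}\leq c^2$.
\end{proposition}

\begin{proof}
  The first bound follows from (a). For $\psi(x)=e(tx/p)$, the sheaf
  $\sheaf{G}=\sheaf{F}\otimes\sheaf{L}_{\psi}$ has trace function
  $\varphi\psi$ and no geometrically trivial component. Since
  $\sheaf{L}_{\psi}$ is lisse of rank $1$ on $\Aa^1$, with break at
  most $1$ at infinity, the twist changes none of the terms at finite
  points in (c), and increases $\swan_{\infty}$ by at most $r$. Hence
  (b) and (c) give $|\hat{\varphi}(t)|\leq r\nu+s\leq c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
  Take $\lambda=(|I|/\sqrt{p})^{1/2}>1$ in Theorem~\ref{th-basic}. As
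  $\lambda\sqrt{p}=|I|/\lambda$, the proposition gives
$$
|S(\varphi;I)|\leq 2c^2\lambda\sqrt{p}+\frac{c|I|}{2\lambda}
\leq\frac{3c^2|I|}{\lambda},
$$
which is the stated bound.
\end{proof}

\section{Logarithmic improvements}\label{sec-log}

The proof of Theorem~\ref{th-main} is now complete, and this section
only contains complements. We return to the setting of
Section~\ref{sec-method} and put
$K=\max(\|\varphi\|_{\infty},\|\hat{\varphi}\|_{\infty})$.

\begin{theorem}[Intervals]\label{th-log}
  If $I$ is an interval with $|I|=\beta\sqrt{m}$ and $\beta\geq 1$,
  then
$$
|S(\varphi;I)|\leq K\sqrt{m}\,\frac{\log 2\beta}{\log 2}.
$$
\end{theorem}

This is~\eqref{eq-six} with different constants: the coefficient of
$\log\beta$ is larger, and the constant term is smaller.

\begin{proof}
  For $y\geq 0$, the function $\min(1,2y)-\min(1,y)$ is the triangle
  of height $\frac12$ and base $[0,1]$. On each half of $J$, the
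  function $y=\lambda u$ runs linearly between $0$ and
  $\lambda\geq 1$. So $w_{2\lambda}-w_{\lambda}$ is the sum of two
  triangles of height $\frac12$, and each of the functions
\begin{equation}\label{eq-vj}
  v_0=w_1=u,\qquad v_j=w_{2^j}-w_{2^{j-1}}\quad (j\geq 1)
\end{equation}
is a sum of triangles with bases in $J$ and total height $1$. Since
$w_{2^{d-1}}=v_0+\cdots+v_{d-1}$, Lemma~\ref{lm-triangle}
and~\eqref{eq-error} give
$$
|S(\varphi;I)|\leq dM+2^{-d}|I|\,\|\varphi\|_{\infty}
$$
for integers $d\geq 1$, and this is trivially true for $d=0$. Now
write $\beta=2^{d+\theta}$ with $0\leq\theta<1$, and use
$2^{\theta}\leq 1+\theta$.
\end{proof}

The same decomposition applies in several variables. A \emph{proper
  generalized arithmetic progression} of dimension $k$ is the image
$B\subset\Zz/m\Zz$ of a product of intervals
$I_1\times\cdots\times I_k$ under a map
$n\mapsto a_0+n_1a_1+\cdots+n_ka_k$ which is injective on this
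product.

\begin{theorem}[Generalized arithmetic progressions]\label{th-gap}
  If $B$ is such a progression, with $|B|=\beta\sqrt{m}$ and
  $\beta\geq 1$, then
$$
\sum_{x\in B}\varphi(x)\ll_k K\sqrt{m}\,(\log 2\beta)^k.
$$
\end{theorem}

For trace functions of bounded conductor, this improves both the bound
$O(|B|\beta^{-1/(k+2)})$ of~\cite[\S\S 4--5]{FKM} and, when $\beta$ is
small, the bound $O(\sqrt{m}(\log m)^k)$ which follows from the work
of Shao~\cite{Shao}.

\begin{proof}
  We first extend Lemma~\ref{lm-triangle}. Let $\tau_i$ be a triangle
  of height $1$, center $b_i$ and base length $2L_i\leq|I_i|$. The
  Fourier transform $g_i$ of $(1-|x|/L_i)_+$ on $\Rr$ is non-negative
  and decays quadratically. Applying Poisson summation twice, we get
\begin{align*}
  \Bigl|\sum_{n\in\Zz}\tau_i(n)e(-n\theta)\Bigr|
  &=\Bigl|\sum_{j\in\Zz}e(-b_i(\theta+j))g_i(\theta+j)\Bigr|\\
  &\leq\sum_{j\in\Zz}g_i(\theta+j)
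  =\sum_{n\in\Zz}\Bigl(1-\frac{|n|}{L_i}\Bigr)_+e(-n\theta).
\end{align*}
Expand $\varphi(x)=m^{-1/2}\sum_t\hat{\varphi}(t)e(-tx/m)$, use this
inequality with $\theta=ta_i/m$, and sum over $t$ modulo $m$. The
result is
\begin{multline*}
  \Bigl|\sum_{n\in\Zz^k}\varphi(a_0+n_1a_1+\cdots+n_ka_k)
  \prod_i\tau_i(n_i)\Bigr|\\
  \leq M\sum_{\substack{n\in\Zz^k\\ n_1a_1+\cdots+n_ka_k=0}}
  \prod_i\Bigl(1-\frac{|n_i|}{L_i}\Bigr)_+=M,
\end{multline*}
because, $B$ being proper, only $n=0$ contributes to the last sum.

Let $v_{i,j}$ be the functions~\eqref{eq-vj} attached to $I_i$. They
are non-negative, their sum over $j\geq 0$ agrees on $\Zz$ with the
characteristic function of $I_i$, and
$\sum_n v_{i,j}(n)\leq 2^{-j}|I_i|$ (trivially for $j=0$, and
by~\eqref{eq-error} for $j\geq 1$). The sum over $B$ thus splits into
sums with weights $\prod_i v_{i,j_i}(n_i)$. Each of them has modulus
at most $M$ by the above, and trivially at most
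$2^{-d}|B|\,\|\varphi\|_{\infty}$, where $d=j_1+\cdots+j_k$. Therefore
$$
\Bigl|\sum_{x\in B}\varphi(x)\Bigr|\leq
K\sqrt{m}\sum_{d\geq 0}(d+1)^{k-1}\min(1,2^{-d}\beta)
\ll_k K\sqrt{m}\,(\log 2\beta)^k,
$$
as desired.
\end{proof}

\begin{remark}
  The abstract results~\cite[Th.~2.1, Th.~4.1]{FKM} are stated in
  terms of the correlations of $\varphi$ rather than
  $\|\hat{\varphi}\|_{\infty}$. They are neither used nor reproved
  here: our route to~\eqref{eq-fkm}, and to its analogue for
  progressions, bypasses them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil, II},
  Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{DW} E. Dobrowolski and K. S. Williams, \emph{An upper bound
    for the sum $\sum_{n=a+1}^{a+H}f(n)$ for a certain class of
    functions $f$}, Proc. Amer. Math. Soc. 114 (1992), 29--35.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{The
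    sliding-sum method for short exponential sums}, arXiv:1307.0135.

\bibitem{FKMRRS} \'E. Fouvry, E. Kowalski, Ph. Michel, C. S. Raju,
  J. Rivat and K. Soundararajan, \emph{On short sums of trace
    functions}, Ann. Inst. Fourier 67 (2017), 423--449;
  arXiv:1508.00512.

\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin,
  \emph{Lectures on applied $\ell$-adic cohomology}, arXiv:1712.03173.

\bibitem{FS} D. A. Frolenkov and K. Soundararajan, \emph{A
    generalization of the P\'olya--Vinogradov inequality}, Ramanujan
  J. 31 (2013), 271--279.

\bibitem{Katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and
    monodromy groups}, Annals of Math. Studies 116, Princeton
  Univ. Press, 1988.

\bibitem{Katznelson} Y. Katznelson, \emph{An introduction to harmonic
    analysis}, 3rd ed., Cambridge Univ. Press, 2004.

\bibitem{LPS} M. Levin, C. Pomerance and K. Soundararajan, \emph{Fixed
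    points for discrete logarithms}, Algorithmic Number Theory
  (ANTS-IX), Lecture Notes in Comput. Sci. 6197, Springer, 2010,
  6--15.

\bibitem{Shao} X. Shao, \emph{On character sums and exponential sums
    over generalized arithmetic progressions}, Bull. London
  Math. Soc. 45 (2013), 541--550; arXiv:1206.0521.

\end{thebibliography}

\end{document}
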